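# A short proof of the Swoboda–Ziltener bounds on relative Hofer diameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swoboda and Ziltener proved that the unit sphere in $\mathbb R^{2n}$, $n\ge2$, has relative Hofer diameter at least $\pi/2$. They also proved that the unit ball contains compact sets of Hausdorff dimension at most $d+1$ and relative Hofer diameter at least $\pi/\mathrm k(n,d)$. We derive both statements from the basic properties of Viterbo's action selector, using one explicit Hamiltonian and a chessboard argument. No holomorphic curves are involved. The proof also improves the second bound to every constant below $\pi/2$, already in dimension $n+1$.

## 1. Known results and what is new

Identify $\mathbb R^{2n}$ with $\mathbb C^n$, with $\omega=\sum dx_j\wedge dy_j$. Let $B$ be the closed unit ball and $S=\partial B$. For a smooth function $H$ on $[0,1]\times\mathbb C^n$, write $\varphi_H^t$ for its Hamiltonian flow and put
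$$\|H\|=\int_0^1(\sup H_t-\inf H_t)\,dt .$$

Let $X\subset\mathbb C^n$ be compact. As in [SZ1], $\operatorname{Ham}(X)$ consists of the maps $\varphi_H^1|_X$, where $\varphi_H^t(X)=X$ for all $t\in[0,1]$. The *relative Hofer diameter* and the *displacement energy* of $X$ are
$$\operatorname{diam}X=\sup_{\varphi\in\operatorname{Ham}(X)}\inf\{\|H\|:\varphi_H^1|_X=\varphi\},\qquad e(X)=\inf\{\|H\|:\varphi_H^1(X)\cap X=\emptyset\}.$$
Both infima run over Hamiltonians whose flows consist of diffeomorphisms of $\mathbb C^n$. They do not change if we require compact support. Indeed, replace $H_t$ by $\rho\cdot(H_t-H_t(0))$, where $0\le\rho\le1$ is a cutoff equal to $1$ near $\bigcup_t\varphi_H^t(X)$. This keeps the flow on $X$ and does not increase the norm.

Let $\mathrm k(n,d)$ be the infimum of $k_1+\dots+k_\ell$ over all $\ell\ge2$ and all positive integers $k_i\le n_i$ such that
$$\sum k_in_i\ge n,\qquad \sum k_i(2n_i-k_i)\le d,\qquad 2\min n_i\le n .$$

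**Theorem A** (Swoboda–Ziltener [SZ1, Theorem 6]). *Let $n\ge2$.*

1. $\operatorname{diam}S\ge\pi/2$.
2. *For every real $d\in[n,2n-1]$ there is a compact set $X\subset B$ of Hausdorff dimension at most $d+1$ with $\operatorname{diam}X\ge\pi/\mathrm k(n,d)$.*

To my knowledge these are the best lower bounds in the literature, and the proof in [SZ1] is the only one. It rests on a displacement inequality for regular coisotropic submanifolds [SZ2], which is derived from Chekanov's theorem on holomorphic discs [Ch]. That inequality is applied to products of Stiefel manifolds. The resulting test sets are then deformed and may leave $X$, so the derivative of an unknown extension of $\varphi$ must be controlled. This is done by a theory of "rigidifying pairs" based on moment maps.

The proof below uses none of these ingredients, and it gives more.

**Theorem B** (new). *For every $n\ge2$ and every $0<a<\pi/2$ there is a compact set $X\subset\operatorname{int}B$ of Hausdorff dimension at most $n+1$ with $\operatorname{diam}X\ge a$.*

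This strictly improves Theorem A(2) whenever $d<2n-2$, since then $\mathrm k(n,d)\ge3$. For $d=n$ the constraints force $n_i=k_i$ and $\sum k_i^2=n$, so the earlier bound is at most $\pi/\sqrt n$, whereas ours is independent of $n$. For comparison, an estimate of Khanevsky and Ziltener [KZ] implies $\operatorname{diam}X\le2\pi$ for every compact $X\subset B$.

**Sources of ideas.** The rotation in Section 5, and the idea of sweeping a set by it, come from [SZ1]. Hamiltonians concentrated near a hypersurface, as in Lemma 1, are a classical device [HZ, FGS]. Lemma 2 is a quantitative variant of the Entov–Polterovich argument for the rigidity of stems, such as products of fine skeleta [EP1, EP2]. For other rigidity properties of Lagrangian skeleta and products of grids, see Biran [Bi] and Opshtein–Schlenk [OS].

## 2. The one quoted result

Theorem A implies that Hofer's norm does not vanish identically, so some input from symplectic rigidity is needed. Ours is Viterbo's action selector, which is a minimax value of a generating function on a finite-dimensional space.

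We use the convention $\omega(X_H,\cdot)=-dH$, so that $\pi|z|^2$ generates $z\mapsto e^{2\pi it}z$. The choice of sign does not affect $\operatorname{diam}$ or $e$. The *action* of a 1-periodic orbit $\gamma$ of $H$ is
$$\int_0^1H_t(\gamma(t))\,dt-\int_\gamma\tfrac12\sum_j(x_j\,dy_j-y_j\,dx_j).$$
Write $(F\#G)_t=F_t+G_t\circ(\varphi_F^t)^{-1}$.

**Action selector** (Viterbo [V]). *There is a map $\sigma:C_c^\infty([0,1]\times\mathbb C^n)\to\mathbb R$ with the following properties.*

- **(V1)** *$\sigma(H)$ is the action of a 1-periodic orbit of $H$.*
- **(V2)** *$\sigma(H)>0$ if $H$ is autonomous, $H\ge0$ and $H\not\equiv0$.*
- **(V3)** *$\sigma(F)\le\sigma(G)$ if $F\le G$.*
- **(V4)** *$\sigma(F\#G)\le\sigma(F)+\sigma(G)$.*
- **(V5)** *$\sigma(H)\le e(\operatorname{supp}H)$ for autonomous $H$.*

These properties are collected, with our sign conventions, in [FGS, §1.1 and Theorem 1(i)]. There (V2) is stated for a class of bump functions, and the form above follows from (V3).

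From now on, *function* means a smooth, compactly supported, autonomous Hamiltonian whenever the domain is $\mathbb C^n$. A diffeomorphism that displaces a compact set also displaces a neighbourhood of it. Hence (V5) gives:

> $(*)$ If $A$ is compact and $E>e(A)$, then $A$ has an open neighbourhood $V$ such that $\sigma(G)<E$ for every function $G$ supported in $V$.

## 3. A spherical cap

Write $z=(z_1,z')\in\mathbb C\times\mathbb C^{n-1}$, and put $u=\pi|z|^2$ and $v=\pi|z'|^2$. Consider the cap
$$C(b,c)=\{u=c,\ v\le b\}.$$

**Lemma 1.** *Let $0<a<b<c$. Every neighbourhood of $C(b,c)$ contains the support of a function $H$ with $\sigma(H)\ge a$. In particular, $e(C(b,c))\ge a$.*

*Proof.* Since $a<b$, there is a smooth $g:[0,\infty)\to[0,a]$ with
$$g(0)=a,\qquad -1<g'<0\ \text{ on }[0,b),\qquad g=0\ \text{ on }[b,\infty).$$
Let $\chi:\mathbb R\to[0,1]$ be a smooth bump supported in $[c-\varepsilon,c+\varepsilon]$, with $\chi(c)=1$ and with no critical values other than $0$ and $1$. Put
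$$H=\chi(u)\,g(v).$$
Choose $\varepsilon<c-b$ so small that $\operatorname{supp}H$ lies in the given neighbourhood. On this support we have $u>b\ge v$, so $u>a$ and $z_1\ne0$.

The flow of $H$ preserves $u$ and $v$, and is given by
$$\varphi_H^t(z)=\big(e^{2\pi i\alpha t}z_1,\ e^{2\pi i(\alpha+\beta)t}z'\big),\qquad \alpha=\chi'(u)g(v),\quad \beta=\chi(u)g'(v)\in(-1,0].$$
By (V1) and (V2), some 1-periodic orbit has action $\sigma(H)>0$. It lies in $\operatorname{supp}H$, because all other orbits have action $0$. Since $z_1\neq0$, we have $\alpha\in\mathbb Z$. If $z'\ne0$, then also $\beta\in\mathbb Z$, and so $\beta=0$. Thus $\beta v=0$ in all cases. Evaluating on this orbit,
$$0<\sigma(H)=H-\alpha u-\beta v=H-\alpha u .$$

Recall that $0\le H\le a<u$. This excludes $\alpha\ge1$, and it gives $\sigma(H)>a$ if $\alpha\le-1$.

Suppose $\alpha=0$. Then $\sigma(H)=\chi(u)g(v)>0$, so both factors are positive. From $\alpha=0$ we get $\chi'(u)=0$, hence $\chi(u)=1$. From $g(v)>0$ we get $\beta=g'(v)\ne0$, hence $v=0$. Therefore $\sigma(H)=g(0)=a$.

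The last assertion of the lemma follows from $(*)$. ∎

## 4. Passing to an $n$-dimensional grid

Let $\delta=1/N$, with $N$ a positive integer. Cut $Q=[-1,1]^2\subset\mathbb C$ into closed squares of side $\delta$, and let $\Gamma$ be the union of their boundaries. A *cube* is a product of $n$ of these squares.

**Lemma 2.** *Let $K$ be a nonempty union of cubes and $H$ a function supported in $K$. Then*
$$e(K\cap\Gamma^n)\ge\sigma(H)-4n\delta .$$

*Proof.* Put $Y=K\cap\Gamma^n$ and $h=\max H\ge0$. Fix $E>e(Y)$, and take a neighbourhood $V$ of $Y$ as in $(*)$. We will dominate $H$ by a $\#$-product of one function supported in $V$ and $2n$ functions whose supports are cheap to displace.

*Near the grid.* Choose a smooth $f:\mathbb C\to[0,\infty)$, supported in $Q\setminus\Gamma$, with $f>h$ at all points of $Q$ at distance at least $\varepsilon$ from $\Gamma$. Consider the compact set
$$Z=\Big\{z\in K:\ \sum_{j=1}^nf(z_j)\le h\Big\}.$$
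If $z\in Z$ lies in the cube $Q_1\times\dots\times Q_n\subset K$, then each $z_j$ is within $\varepsilon$ of $\partial Q_j$. So $z$ is within $\varepsilon\sqrt n$ of $Y$. Take $\varepsilon$ so small that $Z\subset V$. Choose a function $G\ge0$, supported in $V$, with $G=h$ on $Z$. Then $\sigma(G)<E$.

*Away from the grid.* Colour the squares like a chessboard, and write $f=f_++f_-$, with $f_+$ supported in the open white squares and $f_-$ in the open black ones. Let $\rho\ge0$ be a cutoff on $\mathbb C^n$ equal to $1$ near $Q^n$. Denote by $F_1,\dots,F_{2n}$ the functions $\rho(z)f_\pm(z_j)$, $1\le j\le n$.

The translation $z_j\mapsto z_j+\delta$ exchanges the colours, so it displaces the support of $\rho(z)f_\pm(z_j)$. It is generated by $-\delta y_j$, and during the motion that support stays in the strip $\{|y_j|<1\}$. Cutting off $-\delta y_j$ inside this strip gives a displacing Hamiltonian of norm at most $2\delta$. By (V5), $\sigma(F_i)\le2\delta$ for all $i$.

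*Comparison.* Let
$$P=F_1\#\big(F_2\#\cdots\#(F_{2n}\#G)\big).$$
Then $P\ge0$ everywhere. On $Q^n$, the flow of each $F_i$ moves only one coordinate, inside its square and along a level set of $f$. So it preserves every cube and all the values $f_\pm(z_j)$, and hence it preserves $Z$. Therefore, for $z\in K$,
$$P_t(z)=\sum_{j=1}^nf(z_j)+G(\psi_t(z)),\qquad \psi_t=\varphi_{F_{2n}}^{-t}\circ\dots\circ\varphi_{F_1}^{-t},\qquad\psi_t(Z)=Z .$$
If $z\in K\setminus Z$, the first term exceeds $h$. If $z\in Z$, the second term equals $h$. Thus $P\ge h$ on $K$, and so $P\ge H$ everywhere. By (V3) and (V4),
$$\sigma(H)\le\sigma(P)\le\sum_{i=1}^{2n}\sigma(F_i)+\sigma(G)<4n\delta+E .$$
Now let $E$ decrease to $e(Y)$. ∎

## 5. Proofs of the theorems

The unitary maps
$$R_t(z)=(z_1\cos t-z_2\sin t,\ z_1\sin t+z_2\cos t,\ z_3,\dots,z_n)$$
form a $2\pi$-periodic Hamiltonian flow. The map $R_{\pi/2}$ exchanges $|z_1|$ and $|z_2|$, so it displaces the open set
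$$W=\{|z_1|>|z_2|\}.$$
Let $X$ be compact and invariant under all $R_t$. Then $R_{\pi/2}|_X\in\operatorname{Ham}(X)$, and every extension of this map displaces $X\cap W$. Hence
$$\operatorname{diam}X\ge e(A)\quad\text{for every compact }A\subset X\cap W. \tag{1}$$
Note also that $C(b,c)\subset W$ when $2b<c$, because on this cap $\pi|z_1|^2\ge c-b>b\ge\pi|z_2|^2$.

**Proof of Theorem A(1).** Let $0<a<b<\pi/2$. Then $C(b,\pi)\subset S\cap W$. By (1) and Lemma 1, $\operatorname{diam}S\ge a$. Let $a\to\pi/2$. ∎

**Proof of Theorem B.** Choose $a<a'<b<c/2<\pi/2$. The open set $\Omega=W\cap\operatorname{int}B$ contains $C(b,c)$. By Lemma 1 there is a function $H$ supported in $\Omega$ with $\sigma(H)\ge a'$.

Take $\delta$ so small that $4n\delta\le a'-a$ and that the union $K$ of the cubes meeting $\operatorname{supp}H$ lies in $\Omega$. Since $B\subset Q^n$, the function $H$ is supported in $K$. By Lemma 2, the set $Y=K\cap\Gamma^n$ has $e(Y)\ge a$. Put
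$$X=\bigcup_{t\in[0,2\pi]}R_t(Y).$$
This is a compact invariant subset of $\operatorname{int}B$, and $Y\subset X\cap W$. So $\operatorname{diam}X\ge a$ by (1).

Finally, $Y$ is a finite union of products of $n$ segments. Hence $X$ is a finite union of smooth images of $[0,1]^{n+1}$, and its Hausdorff dimension is at most $n+1$. ∎

**Proof of Theorem A(2).** Since $\ell\ge2$ in the definition of $\mathrm k$, we have $\mathrm k(n,d)\ge2$.

If $\mathrm k(n,d)\ge3$, apply Theorem B with $a=\pi/3$. The resulting set has dimension at most $n+1\le d+1$ and satisfies $\operatorname{diam}X\ge\pi/3\ge\pi/\mathrm k(n,d)$.

If $\mathrm k(n,d)=2$, then $\ell=2$ and $k_1=k_2=1$, so $d\ge2(n_1+n_2)-2\ge2n-2$. Then $X=S$ has dimension $2n-1\le d+1$, and Theorem A(1) gives the required bound. ∎
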